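\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\rR}{\rho_R}
\newcommand{\gs}{g_\star}
\newcommand{\Min}{M_\text{in}}
\newcommand{\Mmax}{M_\text{max}}
\newcommand{\Tin}{T_\text{in}}
\newcommand{\Tev}{T_\text{ev}}
\newcommand{\tev}{t_\text{ev}}
\newcommand{\Fev}{F_\text{ev}}
\newcommand{\Tqcd}{T_\text{QCD}}
\newcommand{\Hqcd}{H_\text{QCD}}
\newcommand{\mt}{\tilde m_a}
\numberwithin{equation}{section}

\title{The Lightest Axion Dark Matter\\from Primordial Black Hole Domination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how far evaporating primordial black holes (PBHs) can lower the mass of QCD axion dark matter for a misalignment angle $\theta_i\geq0.5$. Early matter domination is expected to stop at a dilution limit, $f_a\theta_i\simeq1.5\times10^{15}$~GeV for reheating at 4~MeV. We prove this limit, with a sharp coefficient, for every expansion history with non-negative pressure in which the axion mass never decreases. This includes PBH mass functions of the critical-collapse type, for which we place the lower edge of the axion window between 1.9 and 2.8~neV. We then show that the limit can be broken. If a second PBH population heats the plasma above the QCD scale during the first axion oscillation, the abundance can be more than five times smaller than the limit allows, and the window reaches $m_a\simeq0.8$~neV, or $f_a=7\times10^{15}$~GeV. This last step requires abrupt evaporation and an adjusted PBH lifetime. All results are analytic, and PBH mergers are neglected.
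\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The Peccei-Quinn solution of the strong CP problem predicts a light pseudoscalar, the QCD axion~\cite{PQ}, whose coherent oscillations behave as cold dark matter (DM)~\cite{mis}. With a standard cosmological history and an initial angle $\theta_i=\mathcal O(1)$, the observed abundance selects masses of $10^{-6}$--$10^{-5}$~eV, see Ref.~\cite{review} for a review.

Lighter axions become viable if an early matter era ends by releasing entropy~\cite{ST,KMY,VG,Blinov}. That era must be over before Big Bang nucleosynthesis (BBN), at a temperature above about 4~MeV~\cite{BBN}, so the dilution is limited. Kawasaki, Moroi and Yanagida found a maximal decay constant $f_a\sim10^{15}$~GeV~\cite{KMY}, and a more recent estimate of the minimal abundance corresponds to $f_a\theta_i\simeq1.3\times10^{15}$~GeV for reheating at 5~MeV~\cite{LOR}. We call this the \emph{dilution limit}. It is obtained by evaluating the abundance in particular histories.

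Light primordial black holes (PBHs) provide such a matter era. Bernal, Hajkarim and Xu~\cite{BHX} showed that they extend the axion window to $m_a\simeq2\times10^{-8}$~eV for $\theta_i\geq0.5$. Later work added greybody factors and spin~\cite{BPXZ}, a numerical solution of the axion equation~\cite{MV}, and memory burden~\cite{BBD}. For a constant mass, the estimate of Ref.~\cite{BPXZ} reaches $f_a\simeq10^{15}$~GeV at $\theta_i=0.5$. These calculations take a single PBH mass, for which induced gravitational waves (GWs) strongly restrict the PBH abundance~\cite{DLS}. A spread of masses weakens that signal~\cite{Inomata}, and the spread implied by critical collapse has recently been shown to reopen the excluded region~\cite{GLS}, see also Ref.~\cite{HMST}.

Here we allow for extended mass functions and general evaporation laws, and ask whether the dilution limit is a true bound, whether PBHs reach it, and whether they can exceed it. We do not introduce an oscillation temperature, but work with an exact monotone quantity of the axion equation. We find that: $i)$ the limit holds whenever the pressure is non-negative and the axion mass does not decrease, anharmonic effects included; $ii)$ critical-collapse mass functions satisfy this condition, and bring the edge of the window to $1.9$--$2.8$~neV, seven to ten times below Ref.~\cite{BHX}; and $iii)$ two abruptly evaporating populations can violate the limit and allow $m_a\simeq0.8$~neV.

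The numerical value in $i)$ agrees with the earlier estimates, and what is new there is its proof for a whole class of histories. Point $iii)$ builds on an idea of Arias, Bernal, Osi\'nski and Roszkowski~\cite{ABOR}. They showed that a period of rising temperature, caused by a scalar with a time-dependent width, resets the misalignment, and found masses more than three orders of magnitude below the standard window. We prove that a reset can beat the dilution limit by an explicit factor, and that this factor is unbounded for heavier axions.

Section~\ref{general} derives the bound on the abundance, and Sec.~\ref{pbh} describes the plasma heated by a PBH population. These are combined in Sec.~\ref{window} to locate the edge of the window. Section~\ref{beyond} goes below the dilution limit, and Sec.~\ref{conclusion} concludes. The longer computations are collected in Appendix~\ref{app}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
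\section{Axion DM in a General Cosmology} \label{general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We take $m_af_a=5.7\times10^{-3}$~GeV$^2$ and the usual parametrization of the thermal mass~\cite{review,lattice},
\begin{equation} \label{eq:mass}
 \mt(T)=m_a\min\left[1,\,(\Tqcd/T)^4\right],\qquad \Tqcd=150~\text{MeV}.
\end{equation}
The axion is a homogeneous spectator field, at rest at an early time $t_0$ with $0<\theta_i<\pi$. Let $\rho$ and $p=w\rho$ be the total energy density and pressure, where $w$ may depend on time, and let $h\equiv3H/2$. Then
\begin{equation} \label{eq:eom}
 \ddot\theta+2h\,\dot\theta+\mt^2\,U'(\theta)=0\,,\qquad
 \dot h=-(1+w)\,h^2\,,\qquad h^2=\frac{3\rho}{4M_P^2}\,,
\end{equation}
with $U=1-\cos\theta$, or $U=\theta^2/2$ in the harmonic approximation. The axion energy density is $\rho_a=f_a^2K/2$, with $K\equiv\dot\theta^2+2\mt^2U$.

We follow the evolution through the quantity\footnote{For $w=0$ and a harmonic potential, $F$ reduces to the function used in the classical Sonin-P\'olya argument~\cite{Szego}, applied to $a^{3/2}\theta$, where $a$ is the scale factor.}
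\begin{equation} \label{eq:F}
 F\equiv\left(\theta+\frac{\dot\theta}{h}\right)^2+\frac{2\,\mt^2\,U}{h^2}\,.
\end{equation}
At late times $F=K/h^2$ up to relative corrections of order $H/m_a$, and therefore
\begin{equation} \label{eq:fraction}
 \frac{\rho_a}{\rho}=\frac38\,\frac{f_a^2}{M_P^2}\,F\,.
\end{equation}
Suppose that entropy production ends at the time $\tev$, at a temperature $\Tev$ of a few MeV. At that point $\rho/s=3\Tev/4$, where $s$ is the entropy density, and afterwards $\rho_a/s$ is conserved. The observed value $\rho_\text{DM}/s=0.437$~eV~\cite{Planck} gives
\begin{equation} \label{eq:Omega}
 \frac{\Omega_a}{\Omega_\text{DM}}
 =\Fev\left(\frac{f_a}{1.52\times10^{15}~\text{GeV}}\right)^2\frac{\Tev}{4~\text{MeV}}
 =\Fev\left(\frac{3.76~\text{neV}}{m_a}\right)^2\frac{\Tev}{4~\text{MeV}}\,,
\end{equation}
with $\Fev\equiv F(\tev)$. For neV masses the neglected terms are of order $10^{-5}$.

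With $D\equiv F-\theta^2$, Eq.~\eqref{eq:eom} implies the exact identities (see Appendix~\ref{app:id})
\begin{align}
 \dot F&=w\,h\,D+w\,\frac Kh+R\,, \label{eq:dF}\\
 \dot D&=-(1-w)\,h\,D+(1+w)\,\frac Kh+R\,, \label{eq:dD}
\end{align}
where
\begin{equation} \label{eq:R}
 R\equiv\frac{2\,\mt^2}{h}\left(2U-\theta\,U'\right)+\frac{2U}{h^2}\,\frac{d\mt^2}{dt}\,.
\end{equation}
Assume now that $w\geq0$ and that $\mt$ does not decrease with time. By Eq.~\eqref{eq:eom}, $K/\mt^2$ does not increase, so that
\begin{equation} \label{eq:apriori}
 |\theta|\leq\theta_i\,,\qquad K\leq\mt^2\,\theta_i^2\,.
\end{equation}
In this range $2U\geq\theta U'$, which for the cosine is the inequality $\tan(|\theta|/2)\geq|\theta|/2$. Hence $R\geq0$. Equation~\eqref{eq:dD} is then linear in $D$ with a non-negative source, and $D(t_0)\geq0$, so $D\geq0$ at all times. Equation~\eqref{eq:dF} finally gives
\begin{equation} \label{eq:mono}
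 \dot F\geq R\geq0\,,\qquad F\geq\theta_i^2\,.
\end{equation}
The bound on $F$ is sharp. For $w=0$, a constant mass and a harmonic potential, the solution $\theta=\theta_i\sin(m_at)/(m_at)$ has $F=\theta_i^2$ identically.

If entropy is conserved below 4~MeV, Eq.~\eqref{eq:Omega} can be evaluated at that temperature. The condition $\Omega_a\leq\Omega_\text{DM}$ then requires
\begin{equation} \label{eq:limit}
 f_a\,\theta_i\leq1.52\times10^{15}~\text{GeV}\,,\qquad\text{i.e.}\qquad m_a\geq3.76\,\theta_i~\text{neV}.
\end{equation}
This is the dilution limit, now established for every history with $w\geq0$ and a non-decreasing axion mass. The detailed form of Eq.~\eqref{eq:mass} has not been used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{PBH Evaporation and the Plasma Temperature} \label{pbh}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We consider evaporation laws of the form
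\begin{equation} \label{eq:law}
 M_\text{BH}(t)=\Min\,\Phi(t/\tau)\,,\qquad \tau\propto\Min^{\,n}\,,
\end{equation}
where $\Phi$ decreases from $\Phi(0)=1$ to $\Phi(1)=0$, and formation times are negligible compared with lifetimes. Hawking evaporation of Schwarzschild PBHs has $\Phi(y)=(1-y)^{1/3}$ and $\tau\simeq0.4~\text{s}\,(\Min/10^9~\text{g})^3$~\cite{HKM}. The memory-burdened stage used in Ref.~\cite{BBD} has $\Phi(y)=(1-y)^{1/n}$ with $n>3$.

Let $E_0$ be the initial comoving PBH mass and $\psi(\Min)$ its normalized distribution in $\ln\Min$. The plasma obeys
\begin{equation} \label{eq:boltz}
 \dot\rho_R+3H(\rR+p_R)=\frac{q}{a^3}\,,\qquad
 q(t)=E_0\int d\ln\Min\;\psi\,\frac{|\Phi'(t/\tau)|}{\tau}\,.
\end{equation}
For its equation of state we only use $0\leq p_R\leq\rR/3$ and $c_s^2\equiv dp_R/d\rR\geq0$, so the number of degrees of freedom $\gs$ may vary. Since $0\leq w\leq1/3$,
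\begin{equation} \label{eq:Ht}
 \tfrac12\leq Ht\leq\tfrac23\,.
\end{equation}

Evaporation can make the temperature rise, so the condition on $\mt$ in Sec.~\ref{general} has to be checked. Write $\dot\rho_R=-3H\Delta$, with $\Delta\equiv\rR+p_R-q/(3a^3H)$. Then
\begin{equation}
 \dot\Delta=-3H\,(1+c_s^2)\,\Delta-\frac{d}{dt}\,\frac{q}{3a^3H}\,.
\end{equation}
Moreover $d\ln(a^3H)/dt=\frac32(1-w)H\geq1/(2t)$. The source term is therefore non-negative as long as
\begin{equation} \label{eq:crit}
 q(t)/\sqrt t\quad\text{does not increase}.
\end{equation}
Under this condition a plasma that is cooling at $t_0$, as we assume, keeps $\Delta\geq0$ and never heats up. The condition is preserved when populations are added, and two broad classes satisfy it.

$a)$ Changing variables to $y=t/\tau$ in Eq.~\eqref{eq:boltz},
\begin{equation}
 \frac{q(t)}{\sqrt t}=\frac{E_0}{n}\int_0^1dy\;\frac{|\Phi'(y)|}{y^{3/2}}\left[\frac{\psi}{\tau^{3/2}}\right]_{\tau=t/y}.
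\end{equation}
It is thus enough that $\psi/\tau^{3/2}$ does not increase with the mass. For any $\Phi$ and any $n\geq3$ this holds if
\begin{equation} \label{eq:slope}
 \psi(\Min)/\Min^{9/2}\quad\text{does not increase}.
\end{equation}
In critical collapse, an overdensity $\delta$ above the threshold $\delta_c$ produces a mass $\Min\propto(\delta-\delta_c)^{0.36}$~\cite{critical}. This gives $\psi\propto\Min^{3.78}P(\delta)$, where $P$ is the distribution of $\delta$. If $P$ does not increase above threshold, Eq.~\eqref{eq:slope} is satisfied. The same is true for any superposition over horizon masses, and we refer to all of these as critical-collapse mass functions.

$b)$ The axion mass only varies while $T>\Tqcd$. This requires $H>\Hqcd$, where $\Hqcd=1.53\times10^{-11}$~eV is the Hubble rate of pure radiation at $\Tqcd$, for $\gs=25$. By Eq.~\eqref{eq:Ht}, Eq.~\eqref{eq:crit} is then only needed for $t<2/(3\Hqcd)=2.9\times10^{-5}$~s. A single Hawking population has $d\ln q/d\ln t=2t/[3(\tau-t)]$, which is at most $1/2$ for $\tau\geq7t/3$. Hawking PBHs heavier than $6\times10^7$~g can therefore have any mass function, including a monochromatic one.

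We also need the energy left when the heaviest PBHs, of mass $\Mmax$, disappear. Define $E\equiv\rho\,a^3$. Equation~\eqref{eq:boltz} gives $d(\rR a^4)/dt\geq a\,q$, and Eq.~\eqref{eq:Ht} gives $a(t)/a(\tev)\geq(t/\tev)^{2/3}$. For the Hawking law it follows that
\begin{equation} \label{eq:eta}
 \frac{E(\tev)}{E_0}\geq\int_0^{\tev}\frac{q\,dt}{E_0}\left(\frac{t}{\tev}\right)^{2/3}
 =\frac{4\pi}{9\sqrt3}\int d\ln\Min\;\psi\left(\frac{\Min}{\Mmax}\right)^2\equiv\eta\,.
\end{equation}
A monochromatic population has $\eta=0.806$. The critical-collapse form used in Ref.~\cite{GLS}, $\psi\propto\Min^{3.78}$ with a sharp cutoff at $\Mmax$, has $\eta=0.527$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Axion DM with a Cooling Plasma} \label{window}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
For any combination of the classes $a)$ and $b)$, and any PBH abundance, Eq.~\eqref{eq:limit} applies. It excludes $m_a<1.88$~neV for $\theta_i\geq0.5$.

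To see how closely Hawking evaporation approaches this value, we bound $\Fev$ from above. Let $x_Q\leq1$ be the value of $m_a/h$ when $T$ falls to $\Tqcd$, let $E_1$ be the value of $E$ when $h=m_a$, and define
\begin{equation}
 \epsilon\equiv\int_{t_0}^{\tev}w\,\min\left(m_a,\frac{h^2}{m_a}\right)dt\,,\qquad
 \sigma\equiv\frac{\sin(\theta_i/2)}{\theta_i/2}\,.
\end{equation}
For the cosine potential we show in Appendix~\ref{app:upper} that
\begin{equation} \label{eq:upper}
 \Fev\leq\frac{E_1}{\eta\,E_0}
 \left[\frac{e^{-\epsilon/\sigma}}{\theta_i^2\left(1+x_Q^2+\theta_i^2/12+4\epsilon\right)}-\frac{1}{12\,\sigma^4}\right]^{-1},
\end{equation}
whenever the bracket is positive.

We take $\Tev=4$~MeV, which corresponds to $\Mmax\simeq5\times10^8$~g and to a formation temperature $\Tin\simeq2\times10^{11}$~GeV. We also take $\beta\,\Tin\geq8\times10^4$~GeV, i.e.\ $\beta\gtrsim4\times10^{-7}$, where $\beta$ is the ratio of the PBH and radiation densities at formation. For the two mass functions given below Eq.~\eqref{eq:eta} and $2.3~\text{neV}\leq m_a\leq2.8$~neV, one then has $x_Q\leq0.3$, $\epsilon<10^{-3}$ and $E_1/E_0<1+10^{-5}$ (Appendix~\ref{app:upper}). At $\theta_i=0.5$, Eqs.~\eqref{eq:mono} and~\eqref{eq:upper} give
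\begin{equation} \label{eq:twosided}
 \theta_i^2\leq\Fev\leq1.15\,\theta_i^2/\eta\,.
\end{equation}
By Eq.~\eqref{eq:Omega}, $\Omega_a<\Omega_\text{DM}$ at $m_a=2.3$~neV for the monochromatic population, and at $m_a=2.8$~neV for the critical-collapse one. A somewhat larger angle then gives the whole DM. The lowest mass that critical-collapse PBHs allow with $\theta_i\geq0.5$ therefore satisfies
\begin{equation} \label{eq:edge}
 1.88~\text{neV}\leq m_a^\text{min}\leq2.8~\text{neV}\,,
\end{equation}
which corresponds to $f_a=(2\text{--}3)\times10^{15}$~GeV.

Two remarks concern the required value of $\beta$. First, it exceeds the GW bound for a monochromatic population, $\beta\lesssim5\times10^{-10}$ at this mass~\cite{DLS,BPXZ}, so the value 2.3~neV is only a reference point. For the critical-collapse form, Ref.~\cite{GLS} finds that the GWs induced during PBH domination and evaporation remain below the bound on $\Delta N_\text{eff}$. Second, PBHs cluster during a long matter era, and their merger products may survive into BBN~\cite{HKX}. We have not modelled this effect. It could exclude our benchmark, and so raise the upper end of Eq.~\eqref{eq:edge}.

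%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Axion DM below the Dilution Limit} \label{beyond}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
PBHs and radiation always have $w\geq0$. By Sec.~\ref{general}, they can therefore violate Eq.~\eqref{eq:limit} only if the temperature rises while it is above $\Tqcd$. We now construct such a history.

Consider two monochromatic populations that evaporate instantaneously, so that $\Phi$ is a step function. This is the $n\to\infty$ limit of the memory-burdened law. The heavy population reheats the universe to $\Tev=4$~MeV, and the light one disappears much earlier, in a burst at the time $t_b$. We use the harmonic potential and Eq.~\eqref{eq:mass}, as in Ref.~\cite{BHX}, and hold $\gs=25$ fixed above $\Tqcd$. We also neglect the primordial radiation. Since the final inequality is strict, it persists by continuity for sufficiently large $\beta$.

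Before the burst the universe is cold and matter dominated, and $\theta=\theta_i\sin(m_at)/(m_at)$. With $z\equiv m_at_b$, the field at the burst has
\begin{equation} \label{eq:burst}
 \theta=\theta_i\,\frac{\sin z}{z}\,,\qquad \theta+\frac{\dot\theta}{h}=\theta_i\cos z\,.
\end{equation}
The burst leaves $\theta$, $\dot\theta$ and $h$ continuous, but almost switches off the potential. For a suitable $z$, the field then coasts towards the minimum while Hubble friction removes its kinetic energy.

To quantify this, associate with each solution the vector $X\equiv(\theta+\dot\theta/h,\;\mt\theta/h)$, so that $F=|X|^2$. Let $\hat\theta$ be the auxiliary solution that vanishes at $t_b$ with velocity $h$, and let $\hat X$ and $\hat F$ be its vector and squared norm. The Wronskian of $\theta$ and $\hat\theta$ scales as $a^{-3}$ and $h^2a^3\propto E$, so the determinant of $(X,\hat X)$ scales as $\mt/E$. Evaluating it with Eq.~\eqref{eq:burst} gives
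\begin{equation} \label{eq:wronsk}
 \Fev\,\hat F_\text{ev}=\left(X\cdot\hat X\right)_\text{ev}^2+\theta_i^2\,\sin^2z\left(\frac{E(t_b)}{E(\tev)}\right)^2.
\end{equation}
After the burst the mass only grows, so $\hat F$ increases from its initial value of one. The scalar product can be made to vanish by choosing $t_b$. The growth of $\hat F$ then forces $\Fev$ to be small.

Both steps are carried out in Appendix~\ref{app:burst}, including the effect of the injected radiation on the expansion. The result is that for every $m_a\geq53\,\Hqcd$ there are a lifetime and an abundance of the light population such that
\begin{equation} \label{eq:main}
 \Fev<0.182\;\theta_i^2\,.
\end{equation}
The abundance is thus more than five times below the minimum allowed by Eq.~\eqref{eq:mono}. The choice of the light population does not depend on $\theta_i$. The suppression can also be made arbitrarily strong as $m_a/\Hqcd\to\infty$, so no bound of the form $\Fev\geq C\,\theta_i^2$ with a constant $C>0$ holds for all histories with $w\geq0$.

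For example, the values
\begin{equation} \label{eq:bench}
 f_a=7\times10^{15}~\text{GeV}\,,\qquad m_a=0.81~\text{neV}
\end{equation}
have $m_a/\Hqcd=53.2$. For $\theta_i=0.5$, Eqs.~\eqref{eq:Omega} and~\eqref{eq:main} give $\Omega_a/\Omega_\text{DM}<0.97$, whereas every history covered by Sec.~\ref{general} gives at least $5.3$. The abundance depends continuously on $t_b$ and exceeds the observed one as $t_b\to0$, so an intermediate lifetime gives exactly the whole DM.

This construction has a cost. It needs a narrow peak in the mass function, since Eq.~\eqref{eq:slope} must fail. It uses an evaporation law more abrupt than Hawking's, and we have no example of a violation with the Hawking law. It also needs $t_b$ to be adjusted. A shift $\delta z$ adds a term of order $\hat F_\text{ev}\,\delta z^2$ to $\Fev/\theta_i^2$, which suggests a tolerance of a few per cent. Finally, we have not derived GW or merger constraints for this case, and the monochromatic GW bound suggests that they are severe. Equation~\eqref{eq:bench} shows what the homogeneous dynamics permits, and is not a complete model.

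%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions} \label{conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have examined the lower edge of the QCD axion window in a universe dominated by evaporating PBHs. An exact monotone quantity shows that the oscillating axion carries an energy fraction of at least $\frac38(f_a\theta_i/M_P)^2$ whenever the pressure is non-negative and its mass does not decrease. Critical-collapse mass functions meet this condition, as do all Hawking populations heavier than $6\times10^7$~g. For critical collapse and $\theta_i\geq0.5$, and neglecting mergers, the window ends between 1.9 and 2.8~neV.

Without that condition the dilution limit fails. A suitably timed burst of radiation reduces the abundance by a further factor of more than five, and allows $m_a\simeq0.8$~neV with the same angle and the same reheating temperature. Whether narrow Hawking peaks below $6\times10^7$~g can produce any violation remains open.

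These masses lie in the range targeted by DMRadio-GUT~\cite{DMRadio}. Within the misalignment mechanism described by Eq.~\eqref{eq:eom}, and with entropy conserved below 4~MeV, a QCD axion lighter than 1.88~neV would imply a small initial angle, an era of negative pressure, or a period in which the axion mass decreased.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Details of Computations} \label{app}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The identities for $F$ and $D$} \label{app:id}
Equation~\eqref{eq:eom} gives
\begin{align}
 \frac{d}{dt}\left(\theta+\frac{\dot\theta}{h}\right)&=w\,\dot\theta-\frac{\mt^2U'}{h}\,,\\
 \frac{d}{dt}\,\frac{2\mt^2U}{h^2}&=\frac{2\mt^2U'\dot\theta}{h^2}+\frac{4(1+w)\,\mt^2U}{h}+\frac{2U}{h^2}\frac{d\mt^2}{dt}\,.
\end{align}
The terms in $U'\dot\theta$ cancel in $\dot F$, leaving
\begin{equation} \label{eq:dF2}
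 \dot F=2w\,\theta\dot\theta+\frac{2wK}{h}+R\,.
\end{equation}
The definition of $D$ can be written as $2\theta\dot\theta=hD-K/h$. Inserting it in Eq.~\eqref{eq:dF2} gives Eq.~\eqref{eq:dF}, and subtracting it from the result gives Eq.~\eqref{eq:dD}.

\subsection{The upper bound} \label{app:upper}
For $|\theta|\leq\theta_i$ the cosine potential satisfies $\sigma^2\theta^2\leq2U\leq\theta^2$ and $2U-\theta U'\leq\theta^4/12$. Let $t_1$ be the time at which $h=m_a$.

For $t\leq t_1$, Eq.~\eqref{eq:apriori} bounds the sum of the first two terms of Eq.~\eqref{eq:dF2} by $4w\,m_a\theta_i^2$. The first term of $R$ is at most $m_a^2\theta_i^4/(6h)$, and since $dt\leq-dh/h^2$ its integral is at most $\theta_i^4/12$. The second term of $R$ acts only while $h\geq m_a/x_Q$. Its integral, together with the initial value $D(t_0)$, is at most $x_Q^2\theta_i^2$. Therefore
\begin{equation} \label{eq:F1}
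 F(t_1)\leq\theta_i^2\left(1+x_Q^2+\theta_i^2/12+4\epsilon\right).
\end{equation}

For $t\geq t_1$ the mass is constant, and we use $N\equiv FE/E_1$. From $\dot E=-2whE$ and Eq.~\eqref{eq:dF2},
\begin{equation}
 \frac{\dot N}{N}=\frac{R-2wh\,\theta\,(\theta+\dot\theta/h)}{F}\,.
\end{equation}
We have $F\geq(\theta+\dot\theta/h)^2+\sigma^2m_a^2\theta^2/h^2$. This gives $2|\theta(\theta+\dot\theta/h)|\leq hF/(\sigma m_a)$ and $R\leq h^3F^2/(6\sigma^4m_a^2)$. Using $h^2F=m_a^2N(a_1/a)^3$, with $a_1\equiv a(t_1)$,
\begin{equation}
 \frac{\dot N}{N}\leq\frac{w\,h^2}{\sigma\,m_a}+\frac{h\,N}{6\sigma^4}\left(\frac{a_1}{a}\right)^3.
\end{equation}
This inequality is linear in $1/N$. As $\int_{t_1}^\infty h\,(a_1/a)^3dt=1/2$, it integrates to
\begin{equation}
 \frac1N\geq\frac{e^{-\epsilon/\sigma}}{F(t_1)}-\frac{1}{12\sigma^4}\,.
\end{equation}
Together with Eqs.~\eqref{eq:F1} and~\eqref{eq:eta}, this proves Eq.~\eqref{eq:upper}.

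We now check the parameters used in Sec.~\ref{window}. For $\Tev=4$~MeV, Eq.~\eqref{eq:Ht} gives $\tev\geq7\times10^{22}$~GeV$^{-1}$. The most restrictive case for $x_Q$ is the critical-collapse form with $m_a=2.8$~neV. When $m_a/h=0.3$ one has $\rho\simeq690$~GeV$^4$ and $t\leq1.1\times10^{17}$~GeV$^{-1}$. The radiation density is at most the sum of the freely cooling primordial part and the evaporated mass density. The former has entropy density $4\rho/(3\beta\Tin)<0.012$~GeV$^3$, which is below $s(\Tqcd)$, and hence energy density below $0.012~\text{GeV}^3\times\Tqcd=1.8\times10^{-3}$~GeV$^4$. For the latter, the mass-weighted mean of $1/\tau$ is $4.85/\tev$. The evaporated fraction is then $1.6\,t/\tev$ up to a few per cent, which is below $3\times10^{-6}$ and contributes less than $2.1\times10^{-3}$~GeV$^4$. The sum is below $\rR(\Tqcd)=4.2\times10^{-3}$~GeV$^4$, so $x_Q\leq0.3$ and $E_1/E_0<1+10^{-5}$.

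Since $1-\Phi(y)\leq y$, the evaporated fraction never exceeds $5t/\tev$. Its contribution to $\epsilon$ is at most $\frac53\left[1+\ln(m_a\tev)\right]/(m_a\tev)<2\times10^{-4}$. The primordial radiation contributes less than $10^{-5}$.

\subsection{Two populations} \label{app:burst}
Let $\rho_\text{H}$ be the density of the heavy population, and use as time variable $x\equiv2m_aM_P/\sqrt{3\rho_\text{H}}\propto a^{3/2}$. We fix the radiation present after the burst by requiring that $T=\Tqcd$ at
\begin{equation}
 x_*=\sqrt{550/9}\simeq7.817\,.
\end{equation}
Between the burst and $x_*$ one then has $\mt=m_a(x/x_*)^{8/3}$ and $h=m_a\,c/x$, where
\begin{equation}
 c^2(x)\equiv1+\frac{\rR}{\rho_\text{H}}=1+r_*\left(\frac{x_*}{x}\right)^{2/3},\qquad
 r_*=\left(\frac{3\,x_*\Hqcd}{2\,m_a}\right)^2\leq0.05\,.
\end{equation}
The last inequality follows from $m_a\geq53\,\Hqcd$. The position $x_b$ of the burst remains free, and the light population has density $(c_b^2-1)\rho_\text{H}$ there, with $c_b\equiv c(x_b)$. Consequently
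\begin{equation} \label{eq:zb}
 z=x_b/c_b\,,\qquad E(t_b)/E(\tev)\leq c_b^2\,.
\end{equation}
We vary $x_b$ over the range in which $0<z\leq\pi$, where $x_b<3.3$.

\paragraph{Growth of $\hat F$.}
For $x_b\leq x\leq x_*$, Eq.~\eqref{eq:eom} reads $c\,(c\,x^2\theta')'+x^2(x/x_*)^{16/3}\theta=0$. For the auxiliary solution this is equivalent to
\begin{equation} \label{eq:volterra}
 \hat\theta(x)=\theta_0(x)-\int_{x_b}^x\frac{du}{c(u)\,u^2}\int_{x_b}^u\frac{v^2dv}{c(v)}\left(\frac{v}{x_*}\right)^{16/3}\hat\theta(v)\,,\qquad
 \theta_0(x)\equiv\int_{x_b}^x\frac{c_b\,x_b\,du}{c(u)\,u^2}\,.
\end{equation}
The function $\theta_0$ is increasing, and $\theta_0\geq1-x_b/x$ because $c$ decreases. As long as $\hat\theta\geq0$ we have $\hat\theta(v)\leq\theta_0(v)\leq\theta_0(x)$. Since $c\geq1$, the double integral is then at most $\theta_0(x)\,(9x_*^2/550)\,\zeta=\theta_0(x)\,\zeta$, where $\zeta\equiv(x/x_*)^{22/3}$. Hence $\hat\theta$ cannot return to zero before $x_*$, and
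\begin{equation}
 \hat\theta\geq(1-\zeta)\,\phi\,,\qquad \phi\equiv\max(0,\,1-x_b/x)\,.
\end{equation}
This solution has $D=1$ at the burst. The argument of Sec.~\ref{general} therefore applies to it, and $d\hat F/dt\geq R\geq0$ until $\tev$. Using $d\mt^2/h^2=400\,d\zeta/(9c^2)$ and the Cauchy-Schwarz inequality,
\begin{equation}
 \hat F_\text{ev}\geq1+\frac{400}{27}\left\langle\frac{\phi^2}{c^2}\right\rangle
 \geq1+\frac{400}{27}\,\frac{\langle\phi\rangle^2}{\langle c^2\rangle}\,,
\end{equation}
where the average has weight $3(1-\zeta)^2d\zeta$ on $[0,1]$. Its moments are $\langle\zeta^{-k}\rangle=6/[(1-k)(2-k)(3-k)]$. Taking $k=3/22$ gives $\langle1/x\rangle=1.3018/x_*<1/6$, and taking $k=1/11$ gives $\langle c^2\rangle=1+1.1884\,r_*<1.06$. Thus
\begin{equation} \label{eq:Fhat}
 \hat F_\text{ev}\geq1+13.9\,(1-x_b/6)^2\,.
\end{equation}

\paragraph{Choice of the lifetime.}
The product $(X\cdot\hat X)_\text{ev}$ is continuous in $x_b$. At $z=\pi$, Eq.~\eqref{eq:burst} gives $\theta=-\theta_i\hat\theta$, so the product is negative. For general $z$, $\theta$ obeys Eq.~\eqref{eq:volterra} with the free term $\theta_i[\sin z/z+(\cos z-\sin z/z)\,\theta_0]$. As $x_b\to0$ one has $c\propto x^{-1/3}$ near the burst, so $\theta_0$ stays bounded and tends to $3/2$ at fixed $x$, while $\theta_0'\to0$. The two free terms therefore tend to the constants $\theta_i$ and $3/2$. The two solutions tend to positive multiples of a single solution, which starts at rest and obeys Eq.~\eqref{eq:mono}, so the product becomes positive. It must then vanish at some intermediate $x_b$. There, Eqs.~\eqref{eq:wronsk}, \eqref{eq:zb} and~\eqref{eq:Fhat} give
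\begin{equation} \label{eq:ratio}
 \frac{\Fev}{\theta_i^2}\leq\frac{c_b^4\,\sin^2z}{1+13.9\,(1-x_b/6)^2}\,.
\end{equation}

\paragraph{Uniform estimate.}
We bound Eq.~\eqref{eq:ratio} for all $x_b$, so that the zero need not be located. Note that $c^2(1.2)<1.175$.

For $x_b\leq1.2$ the numerator is at most $c_b^2x_b^2$, which increases with $x_b$. The ratio is then below $1.175\times1.44/(1+13.9\times0.64)<0.172$.

For $x_b\geq1.2$ we have $c_b<1.084$, and so $1-x_b/6\geq1-0.181\,z$. On $[0,\pi]$ the function $1.45\,(1-0.181\,z)-\sin z$ is convex. Its minimum lies at $z=1.836$ and equals $0.003>0$. Hence $1-x_b/6\geq\sin z/1.45$, and
\begin{equation}
 \frac{\Fev}{\theta_i^2}\leq\frac{1.175^2\,\sin^2z}{1+13.9\,\sin^2z/1.45^2}\leq\frac{1.381}{7.61}<0.182\,.
\end{equation}
This proves Eq.~\eqref{eq:main}.

\paragraph{Heavier axions.}
Finally, let $x_*$ be arbitrary and take $\Hqcd/m_a\to0$, so that $c\to1$. The same choice of lifetime gives $\Fev/\theta_i^2\leq1/\hat F_\text{ev}$. The function $\chi=x\hat\theta$ obeys $\chi''+(x/x_*)^{16/3}\chi=0$, with $\chi(x_b)=0$ and $\chi'(x_b)=1$. The only scale in this equation is $x_*^{8/11}$, which for large $x_*$ is much larger than $x_b\leq\pi$. Thus $\hat\theta$ approaches the regular solution
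\begin{equation}
 \Gamma(1+\nu)\left(\frac{2}{\xi}\right)^{\nu}J_\nu(\xi)\,,\qquad
 \nu=\frac{3}{22}\,,\qquad \xi=\frac{3\,x_*}{11}\left(\frac{x}{x_*}\right)^{11/3}.
\end{equation}
The large-argument form of $J_\nu$ gives
\begin{equation}
 \hat F_\text{ev}\simeq\frac{\Gamma^2(1+\nu)}{\pi}\left(\frac{22}{3}\right)^{14/11}x_*^{8/11}\simeq3.5\,x_*^{8/11}\,.
\end{equation}
Choosing first $x_*$ and then $m_a/\Hqcd$ large enough makes $\Fev/\theta_i^2$ as small as desired.

\end{document}
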